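\documentclass[final,1p,times,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\der}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pio}{\G[{\textstyle\int}]}

\begin{document}

\begin{frontmatter}

\title{Canonical Forms for Multivariable Integration with Linear Substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all relations between partial integrals, partial derivatives, linear substitutions and polynomial or exponential coefficients, and we give an explicit basis of the resulting operator ring. This settles two conjectures of Rosenkranz, Gao and Guo. Their relations for partial integral operators do generate every relation valid in analysis, but they are not a Gr\"obner basis; we supply the missing rules. As an application, the Leibniz rule, the chain rule and the fundamental theorem of calculus are shown to imply every identity between integro-differential expressions with affine substitutions, including those that are nonlinear in the unknown functions.
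\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

To compute with linear operators one needs rules for rewriting them, and a guarantee that no rule is missing. For \emph{ordinary integro-differential operators} the rules are well understood. Canonical forms were given by \citet{RR08}, who used them for solving and factoring boundary problems. They were extended to linear substitutions of the single variable by \citet{HRR18}, and \citet{RR24} showed how such rules flow from the fundamental theorem of calculus. In several variables, the tensor powers of the ring with polynomial coefficients have been studied in depth by \citet{Bav11}.

A tensor power, however, can only integrate over boxes. Already the Green's operator of the wave equation integrates over a triangle, so one is led to adjoin \emph{linear substitutions}. This was done by \citet{RP13} for solving Cauchy problems, and in a systematic way by \citet{RGG19}. The latter authors define a ring of partial integral operators and linear substitutions by generators and relations, prove that the relations form a terminating rewrite system, and describe its normal forms. They leave two conjectures.
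\begin{enumerate}
\item \emph{Completeness} \citep[\S1.1]{RGG19}: The relations generate the ideal of all relations that hold between the corresponding operators on smooth functions.
\item \emph{Confluence} \citep[Conj.~4.12]{RGG19}: The relations are a noncommutative Gr\"obner basis, so that normal forms are unique.
\end{enumerate}
To our knowledge, both have remained open.

We prove the first conjecture and refute the second. The obstruction is that a normal form may be an iterated integral in which some inner upper limit is identically zero. Such a word vanishes in the ring, but the cause may be spread over its whole length, where no rule of bounded length can see it. Our main result says that this is the \emph{only} obstruction: The remaining normal forms are linearly independent, already as operators on polynomials.

We establish this for a larger ring, which also contains partial derivatives and, if desired, translations. The enlargement makes the \emph{presentation} much shorter, since Fubini's theorem and the substitution rules for multiple integrals become consequences of the chain rule and the fundamental theorem of calculus. Linear independence is then read off from \emph{integral kernels}. In one variable, \citet{RS19} describe operators by algebraic kernels consisting of Heaviside and Dirac terms, and they identify Dirac terms by Hermite interpolation. We need a version of this technique in which the base points depend on parameters, so that it can be applied to one coordinate after another. Hermite interpolation is also the tool by which \citet{Plo20} proved the rules of partial differentiation complete. His language allows arbitrary composition but has no integrals; ours has integrals but only affine substitutions.

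\smallskip

\textbf{Structure of the paper.} We first introduce the \emph{operator ring} and derive the rules for integration along arbitrary directions (Section~\ref{sec:ring}). These serve for reducing every operator to \emph{volume integrators} followed by derivatives (Section~\ref{sec:reduction}). Next we prove that \emph{kernels are unique} (Section~\ref{sec:kernels}), which yields a basis of the ring and the faithfulness of its action (Theorem~\ref{thm:basis}). Up to this point the treatment is self-contained. We then combine it with the normal form theorem of \citet{RGG19} to decide the \emph{two conjectures} (Section~\ref{sec:conj}, Theorems~\ref{thm:complete} and~\ref{thm:nonconfluent}). There are two \emph{applications} (Section~\ref{sec:appl}): a completeness and decidability theorem for nonlinear identities (Theorem~\ref{thm:identities}), and a description of the Cauchy problems whose Green's operator lies in the ring (Proposition~\ref{prop:cauchy}).

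\smallskip

\textbf{Notation.} Throughout, $K$ is a field of characteristic zero and all algebras are unitary. We write $K^\infty$ for the space of finitely supported sequences, with unit vectors $e_1,e_2,\dots$ and coordinates $x_1,x_2,\dots$. Two settings are treated at once. In the \emph{linear setting}, a \emph{form} is a $K$-linear combination of variables; in the \emph{affine setting} it may also have a constant term.

A \emph{substitution of level $n$} is a map $M\colon K^\infty\to K^\infty$ whose components $M_j:=x_j\circ M$ are forms in $x_1,\dots,x_n$ for $j\le n$, while $M_j=x_j$ for $j>n$. Its linear part is denoted by $M'$. The \emph{evaluation} $E_i$ replaces the $i$-th coordinate by zero. The \emph{pivot} $p(v)$ of a nonzero $v\in K^\infty$ is the least index $i$ with $v_i\ne0$, and $v$ is called a \emph{direction} if $v_{p(v)}=1$. For a direction $v$ with pivot $i$ we have the \emph{eliminant} and the \emph{projection}
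\[
L_v(x):=x+x_i\,(v-e_i),\qquad \Pi_v(x):=x-x_i\,v .
\]
Both fix $e_j$ for $j\neq i$. Moreover, $L_ve_i=v$ and $\Pi_v=L_vE_iL_v^{-1}$.

\section{Coefficient Algebras and the Operator Ring}
\label{sec:ring}

A coefficient such as $h(x_1+x_2)$ can be taken out of an integral over $x_1$ only after its variables have been separated. We therefore use coefficients with an \emph{addition theorem}. As we shall see in Lemma~\ref{lem:taylor}, the following definition covers all coefficient algebras admitted by \citet{RGG19}.

\begin{definition}
\label{def:coeff}
Let $\HH\subseteq K[[x]]$ be a subalgebra that is closed under $d/dx$, under $\int_0^x$ and under the scalings $h(x)\mapsto h(\lambda x)$ for $\lambda\in K$. Assume that the derivatives of each $h\in\HH$ span a finite-dimensional $K$-space. Put $\G_n:=\HH^{\otimes n}\subseteq K[[x_1,\dots,x_n]]$. Then $\G:=\bigcup_n\G_n$ is called a \emph{coefficient algebra}.
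\end{definition}

The smallest example is $\HH=K[x]$. For $K=\CC$, the largest one consists of all exponential polynomials. Every $\G$ is an integral domain containing the polynomials. If $V$ is the span of the derivatives of $h\in\HH$, Taylor's formula gives $h(x+y)\in V\otimes K[[y]]$, hence $h(x+y)\in V\otimes V$ by symmetry. Thus every $g\in\G_n$ has a finite expansion
\begin{equation}
\label{eq:addition}
g(z+\tilde z)=\sum_k g_k(z)\,\tilde g_k(\tilde z)\qquad(g_k,\tilde g_k\in\G_n),
\end{equation}
and $\G$ is closed under linear substitutions. In the affine setting we always assume $\HH=K[x]$ or $K\in\{\RR,\CC\}$. The elements of $\G$ are then polynomials or entire functions, and~\eqref{eq:addition} shows that $\G$ is closed under translations as well. We write $g_u$ for the derivative of $g$ along a vector $u$.

\begin{lemma}
\label{lem:split}
Let $u\in K^n$, and let $y$ be a form in $x_1,\dots,x_n$ with $y_u=1$. Then every $g\in\G_n$ is a finite sum $\sum_k a_k\,h_k(y)$ with $h_k\in\HH$, $a_k\in\G_n$ and $(a_k)_u=0$.
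\end{lemma}

\begin{proof}
Put $z=x-y\,u$ and $\tilde z=y\,u$ in~\eqref{eq:addition}, and note that $z$ is constant along $u$.
\end{proof}

We can now define our ring. The generator $A_i$ stands for $\int_0^{x_i}$, and $M^*$ stands for $f\mapsto f\circ M$. We abbreviate $\der_v:=\sum_iv_i\der_i$.

\begin{definition}
\label{def:ring}
The \emph{ring of partial integro-differential operators} $\R$ is the $K$-algebra generated by the algebra $\G$, by symbols $\der_i,A_i$ $(i\ge1)$, and by a symbol $M^*$ for each substitution $M$, subject to the relations
\begin{gather}
\mathrm{id}^*=1,\qquad M^*N^*=(N\circ M)^*,\qquad M^*g=(g\circ M)\,M^*,\label{eq:subst}\\
\der_i\der_j=\der_j\der_i,\qquad \der_v\,g=g\,\der_v+g_v,\qquad \der_vM^*=M^*\der_{M'v},\label{eq:diff}\\
\der_iA_i=1,\qquad A_i\der_i=1-E_i^*.\label{eq:ftc}
\end{gather}
An element has \emph{level $n$} if it is generated by $\G_n$, the $\der_i,A_i$ with $i\le n$, and substitutions of level $n$.
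\end{definition}

The ring $\R$ acts on $\G$ and, if $K=\RR$, on $C^\infty(\RR^\infty):=\bigcup_nC^\infty(\RR^n)$. We write $T(f)$ for the action, to distinguish it from the product in $\R$.

For a direction $v$ with pivot $i$ we introduce the \emph{directional integrator} $A_v:=(L_v^{-1})^*A_iL_v^*$. The chain rule gives $\der_v=(L_v^{-1})^*\der_iL_v^*$, so conjugating~\eqref{eq:ftc} yields
\begin{equation}
\label{eq:dirftc}
\der_vA_v=1,\qquad A_v\der_v=1-\Pi_v^*,\qquad \Pi_v^*A_v=0,
\end{equation}
where the third identity follows from the first two. The second one provides a \emph{uniqueness principle}: An element $T$ of any left $\R$-module is determined by $\der_vT$ and $\Pi_v^*T$.

\begin{lemma}
\label{lem:rules}
Let $u,v,w$ be directions, $M$ a substitution, $c\in K\setminus\{0\}$ and $g\in\G$. Put $\hat g:=A_u(g)\in\G$. The following hold in $\R$.
\begin{enumerate}
\item[(a)] If $z\in K^\infty$ has $z_{p(u)}=0$, then $\der_zA_u=A_u\der_z$.
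\item[(b)] We have $A_u\,g_u\,A_u=gA_u-A_ug$. In particular, $g$ commutes with $A_u$ if $g_u=0$.
\item[(c)] If $M'u=0$, then $A_u\,gM^*=\hat gM^*$.
\item[(d)] If $M'u=cv$, then $A_uM^*=c^{-1}(1-\Pi_u^*)M^*A_v$.
\item[(e)] If $p(u)>p(v)$, then $A_uA_v=(1-\Pi_u^*)A_vA_u$.
\item[(f)] If $p(u)=p(v)$ and $u-v=cw$, then $A_uA_v=c^{-1}(A_v-A_u)A_w$.
\item[(g)] If $M_i=0$, then $M^*A_i=0$. If $M_i=x_i$ and $M'e_i=e_i$, then $A_iM^*=M^*A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a)--(c) we use the uniqueness principle. Multiplying by $\der_u$ from the left turns both sides into $\der_z$, into $g_uA_u$ and into $gM^*$, respectively. Multiplying by $\Pi_u^*$ annihilates both sides. In (a) this is because $\Pi_uz=z$, so that $\Pi_u^*$ commutes with $\der_z$. In (b) it follows from~\eqref{eq:subst}, and in (c) from $\hat g\circ\Pi_u=0$.

For (d) we compute $A_uM^*=A_uM^*\der_vA_v=c^{-1}A_u\der_uM^*A_v$. In (e), part (a) lets $\der_u$ commute with $A_v$, so $A_uA_v=A_uA_v\der_uA_u=A_u\der_uA_vA_u$. In (f) we have $p(w)>p(v)$, and likewise
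\[
A_uA_v=A_u\der_wA_vA_w=c^{-1}A_u(\der_u-\der_v)A_vA_w=c^{-1}\big((1-\Pi_u^*)A_v-A_u\big)A_w .
\]
Here $\Pi_u^*A_v=\Pi_u^*\Pi_v^*A_v=0$ since $\Pi_v\circ\Pi_u=\Pi_u$.

Finally, $M_i=0$ means $M=E_i\circ M$, so $M^*A_i=M^*E_i^*A_i=0$. Under the second hypothesis of (g), part (d) gives $A_iM^*=M^*A_i-(M\circ E_i)^*A_i$, and the last term vanishes because $(M\circ E_i)_i=0$.
\end{proof}

Rules (d)--(f) correspond to the rules of \citet[\S4.1]{RGG19} for normalizing, ordering and coalescing integrators. Rule (f) is an operator version of the partial fraction identity underlying broken-circuit bases for rational functions with poles on hyperplanes \citep{BV99}.

\section{Reduction to Volume Integrators}
\label{sec:reduction}

Apart from the derivatives and the condition of properness, the following monomials are those of \citet{RGG19}. We fix a $K$-basis of $\HH$ containing $1$ and give $\G$ the corresponding product basis.

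\begin{definition}
\label{def:volume}
A \emph{line integrator} of index $i$ is a word $A_i\,h(x_i)\,L_v^*$, where $h\in\HH$ and $v$ is a direction with pivot $i$. A \emph{volume integrator} is a word
\begin{equation}
\label{eq:volume}
V=g\,M^*J_1\cdots J_r,\qquad J_s=A_{i_s}\,h_s(x_{i_s})\,L_{v_s}^*,
\end{equation}
with $g\in\G$ and $r\ge0$ line integrators of indices $i_1<\dots<i_r$. Put $I:=\{i_1,\dots,i_r\}$. The \emph{limits} of $V$ are the forms
\begin{equation}
\label{eq:limits}
\ell_j:=M_j(x)+\sum_{s:\ i_s<j}(v_s)_j\;t_{i_s}\qquad(j\ge1)
\end{equation}
in $x$ and new variables $t_i$ $(i\in I)$. We call $V$ \emph{proper} if $\ell_i\ne0$ for all $i\in I$, and \emph{basic} if $g,h_1,\dots,h_r$ are basis elements. A \emph{canonical monomial} is a word $V\der^\alpha$, where $V$ is proper and basic and $\alpha_i=0$ for all $i\in I$.
\end{definition}

The meaning of the limits is seen from the action. A line integrator sends $f$ to
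\[
\int_0^{x_i}h(t)\,f(x_1,\dots,x_{i-1},\,t,\,x_{i+1}+v_{i+1}t,\,x_{i+2}+v_{i+2}t,\dots)\,dt .
\]
Iterating this formula and substituting $M$, we obtain
\begin{equation}
\label{eq:action}
V\der^\alpha(f)=g(x)\int_0^{\ell_{i_1}}\!\!h_1(t_{i_1})\cdots\int_0^{\ell_{i_r}}\!\!h_r(t_{i_r})\;(\der^\alpha f)(y)\;dt_{i_r}\cdots dt_{i_1},
\end{equation}
where $y_j=t_j$ for $j\in I$ and $y_j=\ell_j$ otherwise. Note that $I$ and the limits determine $M$ and $v_1,\dots,v_r$. Improper volume integrators obviously act as zero. They also vanish formally, and we record which relations are responsible.

\begin{lemma}
\label{lem:improper}
The relations~\eqref{eq:subst}, together with
\begin{equation}
\label{eq:evalrules}
E_q^*A_q=0\qquad\text{and}\qquad A_iE_q^*=E_q^*A_i\quad(i<q),
\end{equation}
imply that every improper volume integrator is zero. In particular, this is so in $\R$.
\end{lemma}

\begin{proof}
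Assume $\ell_q=0$ for $q=i_k$. Then $M_q=0$, and $(v_s)_q=0$ for all $s<k$. The first condition gives $M^*=M^*E_q^*$. The second shows that $E_q$ commutes with $L_{v_s}$ for $s<k$. Since $i_s<q$, the element $E_q^*$ also commutes with $h_s(x_{i_s})$ and with $A_{i_s}$. Hence we may move it across $J_1\cdots J_{k-1}$, where it meets $A_q$ and gives zero. In $\R$, the relations~\eqref{eq:evalrules} are instances of Lemma~\ref{lem:rules}(g).
\end{proof}

\begin{proposition}
\label{prop:span}
Every element of $\R$ of level $n$ is a $K$-linear combination of canonical monomials of level $n$.
\end{proposition}

\begin{proof}
All objects below have level $n$. Let $\B$ be the subalgebra spanned by the $gM^*$, and let $\I$ be the subalgebra generated by $\B$ and the $A_i$. By a \emph{chain} of length $r\ge0$ we mean a product
\[
b\,A_{v_1}g_1\,A_{v_2}g_2\cdots A_{v_r}g_r\qquad(b\in\B,\ g_s\in\G_n)
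\]
with arbitrary directions $v_s$. It is \emph{sorted} if $p(v_1)<\dots<p(v_r)$. The letters (a)--(g) refer to Lemma~\ref{lem:rules}.
\begin{enumerate}
\item \emph{If $W$ is a chain of length $r$ and $b\in\B$, then $Wb$ is a sum of chains of length at most $r$.} We use induction on $r$, the case $r=0$ being trivial. It suffices to treat a product $\tilde WA_u\,gM^*$, where $\tilde W$ has length $r-1$. If $M'u=0$, we apply (c) and the induction hypothesis. Otherwise write $M'u=cv$ with a direction $v$ of pivot $j$, and split $g$ by Lemma~\ref{lem:split} with $y=c^{-1}M_j$. Then (b), \eqref{eq:subst} and (d) yield
\[
A_u\,gM^*=\sum_ka_k\,A_uM^*\,h_k(c^{-1}x_j)=\sum_kc^{-1}a_k(1-\Pi_u^*)M^*\;A_v\,h_k(c^{-1}x_j),
\]
and the induction hypothesis applies to everything on the left of $A_v$. It follows that the chains span $\I$.

\item \emph{The sorted chains span $\I$.} An unsorted chain has a factor $A_u\,g\,A_v$ with $p(u)\ge p(v)$, say in positions $m$ and $m+1$. If $u=v$, this factor equals $\hat gA_u-A_u\hat g$ by (b), and the length drops. Otherwise $u$ and $v$ are linearly independent. Choose a linear form $y$ with $y_u=1$ and $y_v=0$. By Lemma~\ref{lem:split} and (b), the factor equals $\sum_ka_kA_uA_v\,h_k(y)$. By (e) or (f), it is therefore a sum of terms $b\,A_{\tilde u}A_w\,\tilde g$ with $b\in\B$ and $p(w)>p(v)$. We absorb $b$ into the left part of the chain by Step~1. Each resulting chain is either shorter, or it has the same length, the same directions beyond position $m+1$, and a larger pivot in position $m+1$. In the latter case $\big(p(v_r),\dots,p(v_1)\big)\in\{1,\dots,n\}^r$ has increased lexicographically. So the process terminates.

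\item \emph{The volume integrators span $\I$.} Call an invertible linear substitution \emph{$i$-trivial} if its matrix is block diagonal with the $i\times i$ identity as first block. Let $N$ be $i$-trivial and $p(v)=i$. Then $Nv$ is a direction with pivot $i$, and $NL_v=L_{Nv}N$. Moreover, $N^*$ commutes with $A_i$ by (g), and functions of $x_i$ commute with $N^*$ and $L_v^*$. Splitting $g=\sum_ka_kh_k(x_i)$ with $(a_k)_v=0$, we find
\[
A_v\,gN^*=\sum_ka_k\,(L_v^{-1})^*A_i\,h_k(x_i)\,L_v^*N^*=\sum_ka_k\,(NL_v^{-1})^*\;A_i\,h_k(x_i)\,L_{Nv}^* .
\]
Each term ends in a line integrator of index $i$, and $NL_v^{-1}$ is $j$-trivial for all $j<i$. We can thus work through a sorted chain from right to left, starting with $N=\mathrm{id}$.

\item \emph{The words $V\der^\alpha$ with $\alpha_i=0$ for $i\in I$ span all elements of level $n$.} By~\eqref{eq:diff}, \eqref{eq:ftc} and (a), derivations can be moved to the right. Hence the words $V\der^\alpha$ with unrestricted $\alpha$ form a spanning set, and we use induction on $|\alpha|$. For $V$ as in~\eqref{eq:volume}, the derivation $\der_j$ commutes with $J_s$ if $j\ne i_s$. Furthermore,
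\[
\der_{i_s}J_s=h_sL_{v_s}^*\in\I,\qquad
J_s\der_{v_s}=A_{i_s}h_s\der_{i_s}L_{v_s}^*=\big((1-E_{i_s}^*)\,h_s-A_{i_s}h_s'\big)L_{v_s}^*\in\I .
\]
Put $w_s:=v_s-\sum_{k>s}(v_s)_{i_k}e_{i_k}$. Then $\der_{w_s}$ commutes with $J_{s+1},\dots,J_r$, so that
\[
V\der_{w_s}=gM^*J_1\cdots J_s\,\Big(\der_{v_s}-\sum_{k>s}(v_s)_{i_k}\der_{i_k}\Big)\,J_{s+1}\cdots J_r\in\I .
\]
Since $w_s-e_{i_s}$ is a combination of the $e_j$ with $j\notin I$, we may rewrite $\der^\alpha$ as a homogeneous polynomial in $\der_{w_1},\dots,\der_{w_r}$ and the $\der_j$ with $j\notin I$. Its monomials without any $\der_{w_s}$ have the desired form. After multiplication by $V$, the other ones lie in $\sum_{|\beta|<|\alpha|}\I\,\der^\beta$, so they are covered by Step~3 and the induction hypothesis.
\end{enumerate}
It remains to expand all coefficients in the chosen bases and to discard the improper volume integrators by Lemma~\ref{lem:improper}.
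\end{proof}

\section{Uniqueness of Kernels}
\label{sec:kernels}

For $K=\RR$, Formula~\eqref{eq:action} says that the kernel of a canonical monomial is a weighted product with one factor for each coordinate. This factor is either a derivative of the Dirac distribution at $\ell_j$, or the difference of the Heaviside functions based at $0$ and at $\ell_j$. We shall treat such kernels as functionals on polynomials, so no order on $K$ is required.

We begin with a single coordinate. The next lemma is the counterpart, for \emph{moving base points}, of the uniqueness of Heaviside and Dirac expansions in \citet[\S4 and \S6]{RS19}. For a finite list of variables $z$, we write $\G_z$ for the coefficient functions in these variables.

\begin{lemma}
\label{lem:univariate}
Let $\Lambda$ be a finite set of forms in $z$ with $0\in\Lambda$. Assume that finitely many $c_{\ell,a}\in\G_z$ and $u_\ell\in\G_{z,t}$ satisfy
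\begin{equation}
\label{eq:univariate}
\sum_{\ell\in\Lambda}\sum_{a\ge0}c_{\ell,a}\,\varphi^{(a)}(\ell)+\sum_{\ell\in\Lambda\setminus\{0\}}\int_0^\ell u_\ell(z,t)\,\varphi(t)\,dt=0
\end{equation}
for all $\varphi\in K[t]$. Then all $c_{\ell,a}$ and all $u_\ell$ are zero.
\end{lemma}

\begin{proof}
Consider first the \emph{pure Dirac case}, where all $u_\ell$ vanish. Let $Q$ be the fraction field of $\G_z$. By linearity, \eqref{eq:univariate} holds for all $\varphi\in Q[t]$. The $\ell\in\Lambda$ are distinct elements of $Q$, so Hermite interpolation allows us to prescribe the finitely many values $\varphi^{(a)}(\ell)$ at will. Hence all $c_{\ell,a}$ vanish.

In the general case, Definition~\ref{def:coeff} provides a monic $P=\sum_kp_kX^k\in K[X]$, of some degree $d\ge1$, such that $P(-\der_t)\,u_\ell=0$ for all $\ell$. We put $\varphi=P(\der_t)\psi$ with arbitrary $\psi\in K[t]$. Integration by parts gives Lagrange's formula
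\begin{equation}
\label{eq:lagrange}
\int_0^\ell u_\ell\,\varphi\,dt=\sum_{a=0}^{d-1}\Big[\big(P_a(-\der_t)u_\ell\big)\,\psi^{(a)}\Big]_{t=0}^{t=\ell},\qquad P_a:=\sum_{k>a}p_kX^{k-1-a}.
\end{equation}
So~\eqref{eq:univariate} turns into a pure Dirac relation for $\psi$, all of whose coefficients must vanish.

Suppose $c_{\ell,a}\ne0$, with $a$ maximal for this $\ell$. Since~\eqref{eq:lagrange} involves only derivatives of $\psi$ of order below $d$, the coefficient of $\psi^{(a+d)}(\ell)$ is $c_{\ell,a}$, a contradiction. Thus all $c_{\ell,a}$ are zero. For $\ell\ne0$ and $a<d$, the coefficient of $\psi^{(a)}(\ell)$ is now the value of $P_a(-\der_t)u_\ell$ at $t=\ell$. As $P_a$ is monic of degree $d-1-a$, we conclude that $\der_t^ju_\ell$ vanishes at $t=\ell$ for $j<d$. The equation $P(-\der_t)u_\ell=0$ extends this to all $j$. Hence the power series $u_\ell(z,\ell+t)$ is zero, and so is $u_\ell$.
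\end{proof}

The limits~\eqref{eq:limits} are \emph{triangular}: Each one involves only integration variables of smaller index. This is what allows us to iterate the lemma, turning one integration variable after another into a parameter.

\begin{definition}
\label{def:cell}
A \emph{cell} of length $n$ over $z$ is a sequence $\sigma=(\sigma_1,\dots,\sigma_n)$, where each $\sigma_j$ is either a \emph{Dirac entry} $(\ell_j,\alpha_j)$ with an integer $\alpha_j\ge0$, or a \emph{Heaviside entry} $[\ell_j]$ with $\ell_j\ne0$. Writing $I=\{i_1<\dots<i_r\}$ for the positions of the Heaviside entries, we require $\ell_j$ to be a form in $z$ and the $t_i$ with $i\in I$, $i<j$. A \emph{weight} for $\sigma$ is a coefficient function $w$ in $z$ and the $t_i$ $(i\in I)$. For a polynomial $f$ in $n$ variables we put
\[
\langle w\sigma,f\rangle:=\int_0^{\ell_{i_1}}\!\!\cdots\int_0^{\ell_{i_r}}w\cdot(\der^\alpha f)(y)\;dt_{i_r}\cdots dt_{i_1}\;\in\;\G_z,
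\]
where $\alpha_i:=0$ for $i\in I$ and $y$ is as in~\eqref{eq:action}.
\end{definition}

\begin{proposition}
\label{prop:cells}
Let $\sigma$ range over a finite set of cells of length $n$ over $z$, with weights $w_\sigma$. If $\sum_\sigma\langle w_\sigma\sigma,f\rangle=0$ for all polynomials $f$, then all $w_\sigma$ are zero.
\end{proposition}

\begin{proof}
We use induction on $n$, for all lists $z$ simultaneously. For $n=0$ there is only the empty cell, and $\langle w\sigma,1\rangle=w$. For $n>0$ write $\sigma=(\sigma_1,\tilde\sigma)$, and take $f=\varphi(y_1)\,\tilde f(y_2,\dots,y_n)$. Then
\[
\langle w\sigma,f\rangle=
\begin{cases}
\langle w\tilde\sigma,\tilde f\rangle\;\varphi^{(a)}(\ell)&\text{if $\sigma_1=(\ell,a)$,}\\[0.5ex]
\int_0^\ell\langle w\tilde\sigma,\tilde f\rangle\;\varphi(t_1)\,dt_1&\text{if $\sigma_1=[\ell]$.}
\end{cases}
\]
Here $\tilde\sigma$ is a cell over $z$ in the first case, and over $(z,t_1)$ in the second. Fixing $\tilde f$ and collecting the terms with equal $\sigma_1$, we obtain a relation of the form~\eqref{eq:univariate}. By Lemma~\ref{lem:univariate}, we have $\sum_{\tilde\sigma}\langle w_{(\sigma_1,\tilde\sigma)}\,\tilde\sigma,\tilde f\rangle=0$ for each $\sigma_1$. Since $\tilde f$ is arbitrary, the induction hypothesis applies.
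\end{proof}

We have now all ingredients for our main result.

\begin{theorem}
\label{thm:basis}
The canonical monomials form a $K$-basis of $\R$, and they are linearly independent as maps $K[x_1,x_2,\dots]\to\G$. Hence every operator relation that is valid on polynomials follows from~\eqref{eq:subst}--\eqref{eq:ftc}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:span}, only the independence remains to be shown. Take a linear combination of distinct canonical monomials that annihilates all polynomials, and let $n$ be a common level. By~\eqref{eq:action}, each monomial acts on $K[x_1,\dots,x_n]$ as $f\mapsto\langle w\sigma,f\rangle$ with $w=g(x)\,h_1(t_{i_1})\cdots h_r(t_{i_r})$. Here $\sigma$ has the entries $[\ell_j]$ for $j\in I$ and $(\ell_j,\alpha_j)$ otherwise; it is a cell over $x_1,\dots,x_n$ because the monomial is proper. The cell determines $M$, $v_1,\dots,v_r$ and $\alpha$. So distinct monomials with the same cell have weights that are distinct elements of a product basis. By Proposition~\ref{prop:cells}, the total weight of each cell is zero, and therefore all scalars in the combination vanish.
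\end{proof}

Since the reduction never raises the level, the theorem also holds for a \emph{fixed number of variables}: Relations between operators in $n$ variables can be derived without auxiliary variables.

\begin{example}
\label{ex:wave}
The wave operator $\der_1^2-\der_2^2=\der_u\der_v$ with $u=(1,1)$ and $v=(1,-1)$ has the two right inverses $A_uA_v$ and $A_vA_u$. By Lemma~\ref{lem:rules}(f), both have the canonical form $\tfrac12A_vA_2-\tfrac12A_uA_2$. Its two cells have the limits $\ell_1=x_1$ and $\ell_2=x_2\pm(x_1-t_1)$. They exhibit d'Alembert's triangle as a difference of two signed trapezoids.
\end{example}

\section{Completeness and Confluence for Partial Integral Operators}
\label{sec:conj}

We turn to the derivation-free ring of \citet{RGG19}, working in the linear setting. A \emph{Rota-Baxter hierarchy} is an ascending commutative algebra $\F=\bigcup_n\F_n$ with linear substitutions and integrals $\int^{x_i}$, subject to axioms modeled on $C^\infty(\RR^\infty)$. The coefficients are taken from an \emph{admissible} subhierarchy $\G\subseteq\F$, which has the form $\G_n=\HH^{\otimes n}$ for a Rota-Baxter bialgebra $\HH$ \citep[\S\S2--3]{RGG19}.

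We need the following properties of $\HH$. Its Rota-Baxter operator $P$ is injective with $\HH=K\oplus P\HH$, and the counit $\varepsilon$ is the projector onto $K$. So there is a derivation $d$ with $dP=1$ and kernel $K$. The integral $\int^{x_i}$ acts as $P$ on the $i$-th tensor factor. The coproduct $\Delta$ is the substitution $h\mapsto h(x_1+x_2)$, and $\lambda^*$ denotes scaling by $\lambda$, with $0^*=\varepsilon$. They obey the substitution rules
\begin{equation}
\label{eq:bialg}
(P\otimes1)\,\Delta h=\Delta Ph-1\otimes Ph,\qquad \lambda^*P=\lambda\,P\lambda^* .
\end{equation}

\begin{lemma}
\label{lem:taylor}
Every admissible $\G$ is isomorphic, compatibly with substitutions and integrals, to a coefficient algebra in the sense of Definition~\ref{def:coeff}.
\end{lemma}

\begin{proof}
From~\eqref{eq:bialg} and $\HH=K\oplus P\HH$ we get $(d\otimes1)\Delta=\Delta d$ and $d\lambda^*=\lambda\,\lambda^*d$. Hence $d^kh=(\varepsilon d^k\otimes1)\Delta h$, so the derivatives of $h$ span a finite-dimensional space. The Taylor map $\tau h:=\sum_k\varepsilon(d^kh)\,x^k/k!$ is an algebra homomorphism $\HH\to K[[x]]$ that respects derivation, integration and scalings. It satisfies $(\tau\otimes\tau)\Delta h=(\tau h)(x_1+x_2)$ since $(\varepsilon d^a\otimes\varepsilon d^b)\Delta=\varepsilon d^{a+b}$. Every matrix is a product of permutations, scalings and the transvection $x_1\mapsto x_1+x_2$. Therefore $\tau^{\otimes n}$ respects all substitutions, and it remains to show that $\tau$ is injective.

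For this we may extend scalars and assume $K$ algebraically closed. The kernel of $\tau$ is stable under the locally finite map $d$. If it is nonzero, it thus contains an eigenvector $u\neq0$, say $du=\lambda u$. Then $\Delta u\in\ker(d-\lambda)\otimes\HH$. Since $(\varepsilon\otimes1)\Delta u=u\ne0$, there is a $w\in\ker(d-\lambda)$ with $\varepsilon(w)=1$. Its reflection $\bar w:=(-1)^*w$ satisfies $d\bar w=-\lambda\bar w$ and $\varepsilon(\bar w)=1$. So $w\bar w$ and $u\bar w$ are constants, equal to $1$ and to $\varepsilon(u)=0$, respectively. This gives the contradiction $u=u\bar ww=0$.
\end{proof}

The \emph{ring of partial integral operators} $\pio$ is generated by $\G$, the $M^*$ and the $A_i$, modulo a table of rewrite rules \citep[Def.~4.8]{RGG19}. We do not reproduce this table, since we use only the following facts from \citet[\S4]{RGG19}.
\begin{enumerate}
\item[(F1)] The ring $\pio$ acts on $\F$, each generator having its natural meaning.
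\item[(F2)] The rewrite system terminates, and every irreducible word is a basic volume integrator.
\item[(F3)] The relations~\eqref{eq:subst} and~\eqref{eq:evalrules} hold in $\pio$. The latter come from the rule $M^*A_q=0$ for matrices with vanishing $q$-th row, and from the one-dimensional substitution rule for $A_iM^*$, both taken with $M=E_q$.
\item[(F4)] The left-hand side of each rule contains at most two of the letters $A_i$.
\end{enumerate}
The completeness conjecture is the case $\F=C^\infty(\RR^\infty)$ of the following theorem.

\begin{theorem}
\label{thm:complete}
Let $\F$ be any Rota-Baxter hierarchy with admissible coefficients $\G$. Then the proper basic volume integrators form a $K$-basis of $\pio$, and the action of $\pio$ on $\F$ is faithful. Thus the defining relations of $\pio$ generate all relations between the corresponding operators on $\F$.
\end{theorem}

\begin{proof}
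By (F2), the basic volume integrators span $\pio$. By (F3) and Lemma~\ref{lem:improper}, the improper ones are zero. The action (F1) restricts to $\G\subseteq\F$, where Lemma~\ref{lem:taylor} identifies it with the action~\eqref{eq:action}. The proper basic volume integrators are the canonical monomials with $\alpha=0$. By Theorem~\ref{thm:basis} they are linearly independent on $\G$, and a fortiori on $\F$.
\end{proof}

Knowing a basis, we can also say exactly what is missing from the rewrite system.

\begin{theorem}
\label{thm:nonconfluent}
For every admissible $\G$, the following hold.
\begin{enumerate}
\item The rewrite system of $\pio$ is not confluent, and its relations are not a Gr\"obner basis.
\item No terminating system for $\pio$ whose irreducible words are basic volume integrators can be confluent if the number of letters $A_i$ in its left-hand sides is bounded.
\item The given system becomes confluent on adding the rules $V\to0$ for all improper basic volume integrators $V$. The enlarged set of relations is a Gr\"obner basis for every monomial order that induces the given orientation.
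\end{enumerate}
\end{theorem}

\begin{proof}
Consider any terminating system for $\pio$ whose irreducible words are basic volume integrators. Then every proper basic volume integrator is irreducible. Otherwise it would equal a combination of other basic volume integrators, which is impossible by Theorem~\ref{thm:complete} since the improper ones vanish. Now for $q\ge2$ take the word
\[
W_q:=E_q^*\,A_1A_2\cdots A_q .
\]
Its last limit is $\ell_q=0$, so $W_q=0$ in $\pio$. Every shorter subword occurs in $E_q^*A_1\cdots A_{q-1}$ or in $A_1\cdots A_q$. These two words are proper and basic, hence irreducible. It follows that $W_q$ is irreducible unless it is itself a left-hand side. If the number of integrators in left-hand sides is bounded, then for large $q$ the word $W_q$ is an irreducible element of the relation ideal. This is impossible for a terminating confluent system, or for a Gr\"obner basis \citep{Ber78}. We have proved the second claim, and the first follows by (F2) and (F4).

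In the enlarged system, every element reduces to a combination of proper basic volume integrators: One applies the old rules and then deletes the improper words. These combinations are exactly the irreducible elements, because a word containing an improper volume integrator is zero in $\pio$. By Theorem~\ref{thm:complete}, each residue class contains only one of them. This proves the third claim.
\end{proof}

\begin{remark}
The failure can be seen in the overlap $A_1E_2^*A_2$. Rewriting its right part gives zero, while rewriting its left part leads to $W_2=E_2^*A_1A_2$. The evaluation has then been separated from the integrator that it annihilates.
\end{remark}

\section{Application to Identities and Cauchy Problems}
\label{sec:appl}

So far all identities were linear in one unknown function. Many laws of calculus are not: Think of the Rota-Baxter axiom, or of the associativity of the convolution $\int_0^xf(t)\,g(x-t)\,dt$. We show now that such \emph{nonlinear identities} need no further axioms. Both the linear and the affine setting are allowed again.

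\begin{definition}
\label{def:calculus}
A \emph{calculus algebra} is a commutative $\G$-algebra $\F$ whose $\G$-module structure is extended to an $\R$-module structure, such that the $M^*$ act as algebra endomorphisms and the $\der_i$ as derivations. An element is \emph{supported in} a set $X$ of indices if it is annihilated by all $\der_j$ with $j\notin X$.

A \emph{term} is built from elements of $\G$ and function symbols $f_1,\dots,f_k$, of arities $m_1,\dots,m_k$, by sums, products and the operations $M^*,\der_i,A_i$. An \emph{interpretation} in $\F$ assigns to each $f_s$ an element supported in $\{1,\dots,m_s\}$.
\end{definition}

Examples are $\G$ itself and, for $K=\RR$, the algebra $C^\infty(\RR^\infty)$. All these conditions are equational. By Birkhoff's completeness theorem, a term vanishes under all interpretations in all calculus algebras iff its vanishing can be derived from them by equational reasoning.

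\begin{theorem}
\label{thm:identities}
If a term vanishes in $\G$ whenever its function symbols are interpreted by polynomials, then it vanishes under every interpretation in every calculus algebra. For $K=\QQ$ and $\HH=\QQ[x]$, it is decidable whether a given term has this property.
\end{theorem}

\begin{proof}
The idea is to replace products by tensor products. Let $\F$ be any calculus algebra.
\begin{enumerate}
\item \emph{If $a$ is supported in $X$, and $M_j=N_j$ for $j\in X$, then $M^*(a)=N^*(a)$.} Let $n$ be a common level of $M$ and $N$, and let $E$ be the product of the $E_j$ with $j\le n$, $j\notin X$. Then $E^*(a)=a$ by~\eqref{eq:ftc}, while $E\circ M=E\circ N$.

\item \emph{If $T\in\R$ has level $n$ and $c$ is annihilated by $\der_1,\dots,\der_n$, then $T(ca)=c\,T(a)$.} This is clear for coefficients and derivations, and it follows from Step~1 for substitutions. For $T=A_i$, both sides are sent to $ca$ by $\der_i$ and to zero by $E_i^*$. Note also that $T$ commutes with $\der_j$ for $j>n$, so it preserves the property of being supported in $\{1,\dots,n\}$.

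\item \emph{Every term is a finite sum $\sum_dT_d(f^{\otimes d})$, where the $T_d\in\R$ depend neither on $\F$ nor on the interpretation.} Here $d=(d_1,\dots,d_k)$, and $f^{\otimes d}$ is the product of $d_s$ copies of each $f_s$, placed by substitutions into consecutive disjoint blocks of variables. By Step~1, the choice of these substitutions is immaterial. Only closure under products needs an argument. Let $a=f^{\otimes d}$ and $b=f^{\otimes e}$ be supported in $\{1,\dots,n\}$, and let $T,U$ have level $n$. Let $\rho$ exchange $x_i$ and $x_{n+i}$, and let $D$ replace $x_{n+i}$ by $x_i$, for all $i\le n$. Applying Step~2 twice gives
\[
T\rho^*U\rho^*\big(a\cdot\rho^*(b)\big)=T\big(a\cdot\rho^*U(b)\big)=T(a)\cdot\rho^*U(b).
\]
By Step~1, the map $D^*$ sends this to $T(a)\,U(b)$, and $a\cdot\rho^*(b)=\pi^*(f^{\otimes(d+e)})$ for a suitable permutation $\pi$ of the variables.

\item \emph{Symmetrization.} Put $m=\sum_sd_sm_s$, and let $n\ge m$ be a level of $T_d$. Let $S_d$ be the average of the $\pi^*$, where $\pi$ ranges over the permutations of blocks that belong to equal symbols. Define
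\[
\hat T_d:=T_d\,S_d\,E_{m+1}^*\cdots E_n^* .
\]
In every calculus algebra we have $\hat T_d(f^{\otimes d})=T_d(f^{\otimes d})$. Now assume that the term vanishes for all polynomial interpretations. Scaling the $f_s$ separates the summands, so $T_d(f^{\otimes d})=0$ for each $d$ and all polynomials $f_s$. By polarization, these $f^{\otimes d}$ span $S_d(K[x_1,\dots,x_m])$. Hence $\hat T_d$ annihilates $K[x_1,\dots,x_n]$, and by Step~2 all polynomials. Theorem~\ref{thm:basis} yields $\hat T_d=0$ in $\R$, so the term vanishes in $\F$.
\end{enumerate}
We have shown that the term is an identity iff all $\hat T_d$ are zero in $\R$. For $\HH=\QQ[x]$, both the construction of the $\hat T_d$ and the reduction in Proposition~\ref{prop:span} are effective.
\end{proof}

Our second application concerns the \emph{expressive power} of $\R$. Take $K=\CC$ with all exponential polynomials as coefficients. Let $P\in\CC[\xi_1,\dots,\xi_n]$ be monic of degree $m\ge1$ as a polynomial in $\xi_1$. For every power series $f$, the Cauchy problem
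\begin{equation}
\label{eq:cauchy}
P(\der)\,u=f,\qquad \der_1^ju\,|_{x_1=0}=0\quad(0\le j<m)
\end{equation}
has a unique formal solution, obtained by recursion on the powers of $x_1$. The map $f\mapsto u$ is its Green's operator. \citet{RP13} solved such problems symbolically when $P$ splits into linear factors. Their class turns out to be the largest one that can be treated within $\R$.

\begin{proposition}
\label{prop:cauchy}
The Green's operator of~\eqref{eq:cauchy} agrees on polynomials with an element of $\R$ iff $P$ is a product of polynomials of degree one. This element is then unique.
\end{proposition}

\begin{proof}
Uniqueness follows from Theorem~\ref{thm:basis}. If $P$ splits, then $P(\der)=\prod_{k=1}^m(\der_{v_k}-\lambda_k)$ with directions $v_k$ of pivot $1$. The $k$-th factor has the right inverse $e^{\lambda_kx_1}A_{v_k}e^{-\lambda_kx_1}$, which raises the order of vanishing along $x_1=0$. The product of these right inverses is therefore the Green's operator.

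Conversely, let $T\in\R$ agree with the Green's operator on polynomials. By Theorem~\ref{thm:basis}, we have $P(\der)T=1$ and $E_1^*\der_1^jT=0$ $(j<m)$ in $\R$. Hence $T$ solves~\eqref{eq:cauchy} for all $f\in\G$. Call $\eta$ a frequency of $\sum_\eta p_\eta(x)\,e^{\eta\cdot x}\in\G$ if $p_\eta\ne0$. Coefficients shift frequencies, substitutions transform them linearly, derivations create no new ones, and $A_i$ turns $\eta$ into $\eta$ or $E_i\eta$. So there are finitely many affine maps $\Phi_k$, depending only on $T$, such that all frequencies of $T(e^{\eta\cdot x})$ are among the $\Phi_k(\eta)$.

Now take $\eta=(0,\zeta)$ with $\zeta\in\CC^{n-1}$. Then $T(e^{\eta\cdot x})=y(x_1)\,e^{\eta\cdot x}$, where $y$ has the Laplace transform $1/\big(sP(s,\zeta)\big)$. Every root $s$ of $P(s,\zeta)$ is a pole of this function, so $(s,\zeta)$ is a frequency. Thus the hypersurface $P=0$ lies in finitely many affine subspaces of dimension at most $n-1$. Its irreducible components are hyperplanes, which means that $P$ splits.
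\end{proof}

\section{Conclusion}

Integration with linear substitutions has a complete algebraic description: Its relations come from the Leibniz rule, the chain rule and the fundamental theorem of calculus, and its canonical forms are weighted cells. The rewrite system of \citet{RGG19} computes these forms in the derivation-free case, provided one deletes the integrals with a vanishing upper limit at the end.

Theorem~\ref{thm:nonconfluent} excludes bounded confluent systems only when the normal forms are volume integrators. We do not know whether \emph{other generators or normal forms} would admit one. Nor have we analyzed the \emph{complexity} of the reduction. Finally, our proofs use the addition theorem of the coefficients and the affine nature of the limits. Proposition~\ref{prop:cauchy} shows that a calculus for the wave equation in two or more space dimensions must go beyond this setting.

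\end{document}
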